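# The exact minimax error of power-law extrapolation in the unseen-species problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of power-law populations, Favaro and Naulet showed that the minimax error for the tail index α lies between $n^{-\alpha/2}/\log n$ and $n^{-\alpha/2}\sqrt{\log n}$. They left the gap as an open problem. We show that neither bound is sharp: the rate is $\sqrt{\log n}\,(n\log\log n)^{-\alpha/2}$. We also determine the exact leading constant, the exact error of long-range prediction of unseen species, and the exact range in which consistent prediction is possible. Minimax rates are obtained for a whole scale of second-order conditions.

## 1. The problem and previous results

Individuals are drawn independently from unknown species probabilities $p=(p_j)$. Let $K_N$ be the number of species among the first $N$ draws. We observe the partition of the first $n$ draws into species and wish to predict
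$$U=K_N-K_n,\qquad N=(1+\lambda)n.$$
Estimators are functions of this partition and may be randomised.

Without assumptions on $p$, prediction is possible only up to $\lambda\asymp\log n$ (Orlitsky, Suresh and Wu [9]; see also [10]). To go further, put $\nu_p(x)=\#\{j:p_j>x\}$. Favaro and Naulet [5] assume
$$|\nu_p(x)-Lx^{-\alpha}|\le Bx^{-\alpha/2}\sqrt{\log(e/x)},\qquad 0<x<1. \tag{FN}$$
They prove the following.

* The index α can be estimated at rate $n^{-\alpha/2}\sqrt{\log n}$, and not faster than $n^{-\alpha/2}/\log n$.
* Consistent prediction of $U$ is possible if $\log\lambda=o(n^{\alpha/2}/\sqrt{\log n})$, and impossible if $\log\lambda\gtrsim n^{\alpha/2}\log n$.

They write that an exact matching of the bounds for α "remains a challenging problem". They also suggest that prediction and index estimation are equivalent for much smaller λ than they can prove. Eriksson [3] obtained the same upper rate with a simpler estimator and extended it to incidence data. To my knowledge these are the best previous bounds.

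Our approach comes from the work of Escobar-Bach and Van Keilegom [4] on cure rates under insufficient follow-up. They estimate a curve nonparametrically up to the last point that the data allow. At that scale they read off the extreme value index from a ratio of two linear contrasts, in which the unknown normalisation cancels. They then extrapolate by the fitted power law.

We do the same for species accumulation. The estimators of [3, 5] extrapolate from time $n$, but under (FN) the effective end of follow-up is $n\log\log n$. Taking the ratio there, with the best contrast, is asymptotically minimax, including the constant.

## 2. Results

Fix $\theta\in[0,1)$ and $\kappa\ge0$. For $\alpha\in(0,1)$ write
$$\beta=\theta\alpha,\qquad \rho=\alpha-\beta,\qquad w_\alpha(x)=x^{-\theta\alpha}\log^\kappa(e/x),$$
and define
$$\mathcal P(\alpha,L,B)=\{p:\ |\nu_p(x)-Lx^{-\alpha}|\le Bw_\alpha(x)\ \text{ for }0<x<1\}.$$
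Condition (FN) is the case $\theta=\kappa=1/2$.

Fix $B>0$ and a compact rectangle $\Theta\subset(0,1)\times(0,\infty)$, whose first side we call $\mathcal A$. Let $\mathcal P$ be the union of the classes $\mathcal P(\alpha,L,B)$ over $(\alpha,L)\in\Theta$. Each $p\in\mathcal P$ determines its parameters $(\alpha,L)$.

Call an interior point $(\alpha,L)$ of Θ *admissible* if $\mathcal P(\alpha,L,B')\neq\emptyset$ for some $0<B'<B$. Lower bounds need some such condition, since the classes can be empty. Any interior point is admissible for large $B$: take $p_j=(L/j)^{1/\alpha}$ for $j\ge j_0$, and one more species carrying the remaining mass.

**The constant.** For $a>0$, let $\mathcal G_a$ be the space of real functions $g$ on $[0,\infty)$ such that $v\mapsto g(v^2)$ is a Schwartz function whose Fourier transform $\int g(v^2)e^{-i\xi v}dv$ is supported in $[-2\sqrt a,2\sqrt a]$. Write $\mathcal G=\mathcal G_1$ and
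$$M_g(a)=\int_0^\infty g(x)x^{-a}dx,\qquad \|g\|_\beta=\int_0^\infty|g(x)|x^{-\beta}dx.$$
Define
$$C(\alpha)=\inf\{\|g\|_{\theta\alpha}:\ g\in\mathcal G,\ M_g(\alpha)=0,\ M_g'(\alpha)=1\}.$$
Lemma 2 shows that $C$ is finite, positive and continuous.

**The two cases.** *Case I* is $\theta>1/2$, or $\theta=1/2$ and $\kappa>0$. In this case put
$$S_n=(2\beta-\alpha)\log n+2\kappa\log\log n,\qquad \tau_n=nS_n,\qquad \varepsilon_n=C(\alpha)\frac BL\,\tau_n^{-\rho}\log^\kappa n.$$
*Case II* consists of all other $(\theta,\kappa)$. In this case put
$$\tau_n=(n\log^{2\kappa}n)^{1/(1-\alpha+2\rho)},\qquad \varepsilon_n=\tau_n^{-\rho}\log^\kappa n.$$
Inside a probability $\mathbb P_p$, these quantities are evaluated at the parameters of $p$.

**Theorem 1 (tail index).** *In Case I, let $\eta>0$.*

*(a) There is an estimator, depending only on $\eta,\theta,\kappa,\mathcal A$, with*
$$\sup_{p\in\mathcal P}\mathbb P_p\big(|\hat\alpha-\alpha|>(1+\eta)\varepsilon_n\big)\to0.$$

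*(b) If there is an admissible point, then*
$$\liminf_{n\to\infty}\ \inf_{\hat\alpha}\ \sup_{p\in\mathcal P}\mathbb P_p\big(|\hat\alpha-\alpha|>(1-\eta)\varepsilon_n\big)\ge\tfrac12 .$$
*This remains true when the parameters are restricted to lie within $1/\log n$ of any given admissible point.*

**Theorem 2 (prediction).** *In Case I, suppose $N/\tau_n\to\infty$. Both parts of Theorem 1 hold for predictors $\hat U>0$, with $|\hat\alpha-\alpha|$ replaced by $|\log(\hat U/U)|$ and $\varepsilon_n$ replaced by $\varepsilon_n\log(N/\tau_n)$.*

**Theorem 3.** *In Case II there is an estimator with $\hat\alpha-\alpha=O_{\mathbb P}(\varepsilon_n)$ uniformly over $\mathcal P$. If there is an admissible point, then for some $c>0$,*
$$\liminf_{n\to\infty}\ \inf_{\hat\alpha}\ \sup_{p\in\mathcal P}\mathbb P_p(|\hat\alpha-\alpha|>c\varepsilon_n)\ge\tfrac14 .$$

**Corollary 4 (prediction horizon).** *In either case, let $N\ge2n$ and let $(\alpha,L)$ be admissible. Consider the laws in $\mathcal P$ with parameters within $1/\log n$ of $(\alpha,L)$. A predictor with $\hat U/U\to1$ in probability, uniformly over these laws, exists if and only if $\varepsilon_n\log N\to0$. It need not know $(\alpha,L)$.*

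Under (FN), the minimax error for α is therefore
$$C(\alpha)\,\frac BL\,\frac{\sqrt{\log n}}{(n\log\log n)^{\alpha/2}}\,(1+o(1)).$$
As soon as $\lambda/\log\log n\to\infty$, the minimax prediction error is this quantity times $\log(\lambda/\log\log n)$. Consistent prediction is possible exactly when
$$\log\lambda=o\Big((n\log\log n)^{\alpha/2}\big/\sqrt{\log n}\Big).$$

For $\kappa=0$ the rate has a phase transition. It is $(n\log n)^{-\rho}$ for $\rho<\alpha/2$ and $n^{-\rho/(1-\alpha+2\rho)}$ for $\alpha/2\le\rho\le\alpha$.

The constant $C(\alpha)$ is characterised by an extremal problem; I do not have a closed form for it. The estimators use θ and κ.

Several tools are borrowed. The duality between linear estimators and least favourable pairs follows [2, 10]. Laguerre polynomials are used for Poisson mixtures in [12], and Poisson-process priors in [5]. Exact constants in a bias-dominated problem appear in deconvolution [1]. The lower bound in Case II adapts the idea of Hall and Welsh [6].

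## 3. Preliminaries

In upper bounds, all $O$ and $o$ terms are uniform over $\mathcal P$.

### 3.1 Species counts

For integers $t\ge2$,
$$\mathbb EK_t=t\int_0^1(1-x)^{t-1}\nu_p(x)\,dx=L\Gamma(1-\alpha)t^\alpha+O(t^\beta\log^\kappa t).$$
Occupancy indicators are negatively correlated, so $\operatorname{Var}K_t\le\mathbb EK_t$. Hence, as $t\to\infty$,
$$\log K_t=\log(L\Gamma(1-\alpha))+\alpha\log t+O_{\mathbb P}(t^{-\rho}\log^\kappa t+t^{-\alpha/2}). \tag{1}$$
Let $\bar\alpha$ be the projection onto $\mathcal A$ of $\log_2(K_{2t}/K_t)$, where $t=\lfloor n/2\rfloor$. By (1), this pilot estimator has error $O_{\mathbb P}(n^{-c})$ for some $c>0$.

We will normalise probability vectors using the following remark.

**Remark.** Suppose that the largest mass $p_1^*$ of a fixed $p^*\in\mathcal P(\alpha,L,B')$ is moved by $o(1)$. The counting function changes only within $o(1)$ of $p_1^*$. There it takes values between $\nu_{p^*}(p_1^*)$ and $\nu_{p^*}(p_1^*-)$. By continuity of $Lx^{-\alpha}$ and $w_\alpha$, the defining inequality still holds with $B'+o(1)$.

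### 3.2 Special functions

Let $J(x)=J_0(2\sqrt x)=\sum_r(-x)^r/r!^2$. Poisson's integral for Bessel functions gives $|J|,|J'|,|J''|\le1$ on $[0,\infty)$, and
$$J'(v^2)=-\frac2\pi\int_{-1}^1\sqrt{1-t^2}\cos(2vt)\,dt.$$

Let $\ell_k(s)=\sum_r\binom kr(-s)^r/r!$ be the Laguerre polynomials. They are orthonormal in $L^2(e^{-s}ds)$ on $[0,\infty)$ and satisfy [11]
$$(se^{-s}\ell_k')'=-ke^{-s}\ell_k,\qquad |\ell_k(s)|\le e^{s/2}.$$
Put $\pi_k(z)=e^{-z}z^k/k!$. The Poisson factorial moments give the first identity below, and orthonormality then gives the second:
$$\sum_k\pi_k(z)\ell_k(s)=J(sz),\qquad \pi_k(z)=\int_0^\infty e^{-s}\ell_k(s)J(sz)\,ds. \tag{2}$$

If $g\in\mathcal G_a$ and $f\in\mathcal G_b$, then
$$g(r\,\cdot)\in\mathcal G_{ra},\qquad gf\in\mathcal G_{(\sqrt a+\sqrt b)^2},\qquad J'(u\,\cdot)f\in\mathcal G_{(\sqrt u+\sqrt b)^2}.$$

Fix $\psi\in\mathcal G$ with $0\le\psi\le1=\psi(0)$. For example, let $\psi(v^2)$ be the squared Fourier transform of a smooth even probability density supported in $[-1,1]$. Then ψ is entire, ψ and ψ′ decrease rapidly on $[0,\infty)$, and $1-\psi(x)\lesssim\min(1,x)$.

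### 3.3 The extremal problem

For a function $r$ on $(0,\infty)$, put
$$[r]_\beta=4\int_0^1|r|+\sup_{x\ge1}x^\beta|r(x)|.$$

**Lemma 1.** *For $g\in\mathcal G$ and $0\le\beta<1$, we have $\int_0^\infty|gr|\le[r]_\beta\|g\|_\beta$.*

*Proof.* It suffices to show that $|g|\le4\|g\|_\beta$ on $[0,1]$. The function $H(v)=g(v^2)\sin^2(v)/v$ has Fourier transform supported in $[-4,4]$. Since
$$\sin^2(v)/|v|\le\min(|v|,|v|^{-1})\le|v|^{1-2\beta},$$
we have $\|H\|_{L^1(\mathbb R)}\le\|g\|_\beta$. Fourier inversion gives $|H'|\le(8/\pi)\|g\|_\beta$. As $H(0)=0$, for $|v|\le1$ we obtain
$$|g(v^2)|\le(8/\pi)(v/\sin v)^2\|g\|_\beta\le4\|g\|_\beta.\qquad\square$$

**Lemma 2.** *The function $C$ is finite, positive and continuous on $(0,1)$. For each α there is $c_*\in\mathbb R$ such that*
$$\Big|\int_0^\infty g(x)x^{-\alpha}(c_*-\log x)\,dx\Big|\le\frac{\|g\|_\beta}{C(\alpha)}\qquad(g\in\mathcal G). \tag{3}$$

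*Proof.* The function $g(x)=\psi(x)-2^{\alpha-1}\psi(x/2)$ has $M_g(a)=(1-2^{\alpha-a})M_\psi(a)$. A multiple of it is therefore feasible, and $C(\alpha)<\infty$. Lemma 1 gives $C(\alpha)\ge1/[x^{-\alpha}\log x]_\beta>0$.

On the hyperplane $\{M_g(\alpha)=0\}$, the functional $g\mapsto M_g'(\alpha)$ has norm $1/C(\alpha)$. A Hahn–Banach extension to $\mathcal G$ has the form $M_g'(\alpha)+c_*M_g(\alpha)$. This proves (3).

If $g$ is feasible at α and $a$ is near α, subtract $(M_g(a)/M_\psi(a))\psi$ from $g$ and normalise. The result is feasible at $a$, and its norm $\|\cdot\|_{\theta a}$ tends to $\|g\|_\beta$ as $a\to\alpha$. So $C$ is upper semicontinuous.

For lower semicontinuity, let $\alpha_i\to\alpha$ and $\beta_i=\theta\alpha_i$. Let $g_i$ be feasible at $\alpha_i$, with $\|g_i\|_{\beta_i}\to C_*<\infty$. Fix $R>1$, and put $\sigma=(1+R^{-1/2})^2$ and $f_i=g_i\psi(\cdot/R)$. Applying (3) to $f_i(\cdot/\sigma)\in\mathcal G$ gives
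$$\Big|\int f_i(x)x^{-\alpha}(c_*-\log(\sigma x))\,dx\Big|\le\sigma^\rho\|f_i\|_\beta/C(\alpha). \tag{4}$$

Since $[\psi(x/R)(x^{-\beta}-x^{-\beta_i})]_{\beta_i}\to0$, Lemma 1 gives $\limsup\|f_i\|_\beta\le C_*$. Feasibility gives $\int g_ix^{-\alpha_i}(c_*-\log(\sigma x))dx=1$. By Lemma 1 again, the left side of (4) has lower limit at least $1-C_*e_R$, where
$$e_R=\big[x^{-\alpha}(1-\psi(x/R))(c_*-\log(\sigma x))\big]_\beta .$$
As $R\to\infty$ we have $e_R\to0$ and $\sigma\to1$. Hence $C_*\ge C(\alpha)$. ∎

## 4. Upper bounds in Case I

Let $m=n-n^{2/3}$. Keep only the first $\mathrm{Poi}(m)$ draws, using an independent Poisson variable. With probability tending to one, all of them have been observed. The resulting species counts $Y_j$ are independent $\mathrm{Poi}(mp_j)$ variables.

The next lemma estimates contrasts at a scale τ beyond the sample size, without bias.

**Lemma 3.** *For $g\in\mathcal G$, $S\ge1$ and $\tau=mS$, there is a statistic $V_g$ with*
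$$\mathbb EV_g=\int_0^\infty g(x)\nu_p(x/\tau)\,dx,\qquad \operatorname{Var}V_g\lesssim_g e^Sn^\alpha .$$

*Proof.* The function $F(v)=\int_{v^2}^\infty g$ is even and Schwartz. Since $F'(v)=-2vg(v^2)$, its Fourier transform is supported in $[-2,2]$. Hence
$$vF(v)=\int_0^1a(\omega)\sin(2\omega v)\,d\omega$$
for a bounded function $a$. Comparing power series gives
$$\frac{\sin z}{z}=\int_0^{\pi/2}J_0(z\sin t)\sin t\,dt.$$
So $F(\sqrt x)=\int J(ux)\,\zeta(du)$ for a finite signed measure ζ on $[0,1]$. Define
$$V_g=\sum_j\int\big(1-\ell_{Y_j}(Su)\big)\,\zeta(du).$$
Unseen species contribute zero, because $\ell_0=1$. By (2), the $j$th term has mean $F(0)-F(\sqrt{\tau p_j})=\int_0^{\tau p_j}g$. Summing over $j$ gives the stated mean.

The terms are independent and bounded by $2\|\zeta\|e^{S/2}\mathbf 1\{Y_j\ge1\}$. Also $\sum_j\mathbb P(Y_j\ge1)\le\mathbb EK_n\lesssim n^\alpha$. This gives the variance bound. ∎

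Fix a small $\eta>0$, and suppose $1\le S\le(1-\eta/2)S_n$. We have $e^{S_n}n^\alpha=n^{2\beta}\log^{2\kappa}n$ and $S_n\to\infty$. So the standard deviation of $V_g$ is $o(\tau^\beta\log^\kappa n)$.

In the mean, apply the class inequality for $x<\tau$ and the rapid decay of $g$ for $x\ge\tau$. Since $\log\tau\sim\log n$, dominated convergence gives
$$|V_g-L\tau^\alpha M_g(\alpha)|\le B\tau^\beta(\log n)^\kappa\big(\|g\|_\beta+o_{\mathbb P}(1)\big). \tag{5}$$
The construction is linear in $g$, and (5) is uniform over bounded subsets of any finite-dimensional subspace of $\mathcal G$.

**Proof of Theorem 1(a).** Fix $a_0\in\mathcal A$. Choose $g$ feasible at $a_0$ with $\|g\|_{\theta a_0}<(1+\eta)C(a_0)$. Put $\varphi=M_g/M_\psi$, so that $\varphi(a_0)=0$ and $\varphi'(a_0)=1/M_\psi(a_0)$. Take $S=(1-\eta)S_n(a_0)$.

By Lemma 2 there is a closed interval $I\subset(0,1)$, centred at $a_0$ and of positive length, such that for all $a,a'\in I$ and $n\ge3$,
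$$\varphi'(a')>0,\qquad \frac{\|g-\varphi(a)\psi\|_{\theta a}}{M_\psi(a)\varphi'(a')}\le(1+\eta)C(a),\qquad 1-2\eta\le\frac S{S_n(a)}\le1-\frac\eta2 .$$
Define the ratio estimator $\hat\alpha\in I$ by
$$\varphi(\hat\alpha)=V_g/V_\psi,$$
and put $\hat\alpha=a_0$ if there is no solution.

Suppose α lies in the middle half of $I$. We have
$$V_g/V_\psi-\varphi(\alpha)=V_{g-\varphi(\alpha)\psi}/V_\psi .$$
By (5), the denominator is $L\tau^\alpha M_\psi(\alpha)(1+O_{\mathbb P}(\varepsilon_n))$. For the numerator, the main term in (5) vanishes. So a solution exists with probability tending to one, and the mean value theorem gives
$$|\hat\alpha-\alpha|\le(1+\eta+o_{\mathbb P}(1))\,C(\alpha)\frac BL\tau^{-\rho}\log^\kappa n\le\frac{1+\eta+o_{\mathbb P}(1)}{1-2\eta}\,\varepsilon_n .$$

Cover $\mathcal A$ by the middle quarters of finitely many such intervals. Use an interval whose middle quarter contains the pilot $\bar\alpha$. With probability tending to one, α lies in its middle half. A union bound over the finitely many intervals completes the proof, since η is arbitrary. ∎

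**Upper bound in Theorem 2.** Using the selected interval, extrapolate from τ:
$$\hat K_N=\frac{\Gamma(1-\hat\alpha)V_\psi}{M_\psi(\hat\alpha)}\Big(\frac N\tau\Big)^{\hat\alpha},\qquad \hat U=\max(\hat K_N-K_n,1).$$
By (5) and Theorem 1(a),
$$\log\hat K_N=\log(L\Gamma(1-\alpha))+\alpha\log N+(\hat\alpha-\alpha)\log(N/\tau)+O_{\mathbb P}(\varepsilon_n). \tag{6}$$
For $t=N\ge\tau_n$, the remainder in (1) is $O_{\mathbb P}(\varepsilon_n)$, because $\rho\le\alpha/2$. Hence
$$\log(\hat K_N/K_N)=(\hat\alpha-\alpha)\log(N/\tau)+O_{\mathbb P}(\varepsilon_n),$$
and $\log(N/\tau)\sim\log(N/\tau_n)\to\infty$.

Both $K_N/K_n$ and $\hat K_N/K_n$ tend to infinity in probability. The mean value theorem for $z\mapsto\log(e^z-K_n)$ therefore gives
$$|\log(\hat U/U)|=(1+o_{\mathbb P}(1))\,|\log(\hat K_N/K_N)|.\qquad\square$$

## 5. Lower bounds in Case I

Fix an admissible $(\alpha,L)$, a law $p^*\in\mathcal P(\alpha,L,B')$ with $B'<B$, and $\eta\in(0,1/10)$. Write $C=C(\alpha)$, and note that $\beta>0$. Implied constants may depend on these choices, but not on $n$ or δ.

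### 5.1 A perturbation with no low frequencies

Put
$$q_{\delta,c}(x)=\delta^{-1}x^{-\alpha}\sinh\big(\delta(c-\log x)\big).$$

**Lemma 4.** *For all small $\delta>0$ there are $c_\delta=O(1)$ and smooth functions $Q,h$ on $(0,\infty)$ such that $Q=q_{\delta,c_\delta}-h$ and:*

*(i) $|h(x)|\le(1+\eta)x^{-\beta}/C$, and $|h(x)|+|xh'(x)|\lesssim\min(1,x^{-\beta})$;*

*(ii) $|Q(x)|+|xQ'(x)|$ is $O(x^{-(1+\alpha)/2})$ on $(0,1]$, and $O_A(x^{-A})$ on $[1,\infty)$ for every $A$;*

*(iii) $\int_0^\infty Q(x)J'(ux)\,dx=0$ for $0\le u\le1-\eta$.*

*Proof.* Let $\eta'>0$ be small compared with η.

*Duality.* As $\delta\to0$, we have $[q_{\delta,c_*}-x^{-\alpha}(c_*-\log x)]_\beta\to0$. Let $\omega(x)=\min(x^{-\beta},D)$, with $D\ge1$ so large that $[x^{-\beta}-\omega]_\beta\le\eta'$. For small δ, Lemma 1 and (3) give
$$\Big|\int gq_{\delta,c_*}\Big|\le\frac{1+\eta'}{(1-\eta')C}\int|g|\omega\qquad(g\in\mathcal G).$$
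By Hahn–Banach in $L^1(\omega\,dx)$, there is a function $h_0$ with $|h_0|\le\frac{1+\eta'}{(1-\eta')C}\,\omega$ such that $q_{\delta,c_*}-h_0$ integrates to zero against every $g\in\mathcal G$.

*Smoothing.* Let χ be a smooth probability density supported in $[1,1+\eta']$. Put $Tf(x)=\int f(xy)\chi(y)dy$. Since $g(\cdot/y)\in\mathcal G$ for $y\ge1$, the function $T(q_{\delta,c_*}-h_0)$ also annihilates $\mathcal G$.

With $\mu_\pm=\int y^{-\alpha\mp\delta}\chi(y)dy$, direct computation gives $Tq_{\delta,c_*}=\mu q_{\delta,c_\delta}$, where
$$\mu=\sqrt{\mu_+\mu_-}\ge\frac1{1+\eta'},\qquad c_\delta=c_*+\frac{\log(\mu_+/\mu_-)}{2\delta}\in[c_*-\eta',c_*].$$
Put $q=q_{\delta,c_\delta}$ and $h_1=Th_0/\mu$. Then $q-h_1$ annihilates $\mathcal G$. The function $h_1$ is smooth. Since ω is nonincreasing,
$$|h_1|\le\frac{(1+\eta')^2}{(1-\eta')C}\,\omega,\qquad |xh_1'|\lesssim\omega .$$

*Localisation.* Put $Q=(q-h_1)\psi(\cdot/R)$, so that
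$$h=q\,(1-\psi(\cdot/R))+h_1\psi(\cdot/R).$$
For $\delta\le\delta_0=\min(\rho,1-\alpha)/4$,
$$|q|+|xq'|\lesssim(1+|\log x|)\max(x^{-\alpha-\delta_0},x^{-\alpha+\delta_0}).$$
Together with $1-\psi(x/R)\lesssim\min(1,x/R)$, this shows that
$$\sup_x|q(x)|\,(1-\psi(x/R))/\omega(x)\to0\qquad(R\to\infty),$$
uniformly in δ. For a large fixed $R$, properties (i) and (ii) follow from these bounds and the product rule. For large $R$ we also have $J'(u\,\cdot)\psi(\cdot/R)\in\mathcal G$ whenever $u\le1-\eta$. This gives (iii). ∎

### 5.2 Two priors

Choose $\gamma\in(1/(2-\alpha),1)$ with $\gamma^\kappa\ge1-\eta$. In this section set
$$m=n+n^{2/3},\qquad S=(1+2\eta)S_n,\qquad \tau=mS,\qquad x_n=n^{-\gamma},$$
$$\delta=(1-3\eta)C\frac BL\tau^{-\rho}\log^\kappa n,\qquad b=L\tau^\alpha\delta .$$
Define
$$\alpha_\pm=\alpha\pm\delta,\qquad L_\pm=Le^{\pm\delta(c_\delta-\log\tau)},$$
$$Z_\pm(x)=L_\pm x^{-\alpha_\pm},\qquad \nu_\pm(x)=Z_\pm(x)\mp bh(\tau x).$$
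Then
$$\nu_+(x)-\nu_-(x)=2bQ(\tau x),\qquad \nu_++\nu_-=Z_++Z_-. \tag{7}$$

The points $(\alpha_\pm,L_\pm)$ are within $O(\delta\log n)=o(1/\log n)$ of $(\alpha,L)$. Since $\gamma<1$, we have $\delta x_n^{-\rho}\log n\to0$. Therefore, uniformly on the stated ranges,
$$Z_\pm(x)-Lx^{-\alpha}=o(x^{-\beta})\ \text{ on }[x_n,1),\qquad w_{\alpha_\pm}\sim w_\alpha\ \text{ on }[n^{-2},1). \tag{8}$$

By (i), for $x\le x_n$ we have $b\tau x|h'(\tau x)|/Z_\pm(x)\lesssim\delta(\tau x_n)^{\rho+\delta}\to0$. Hence
$$-\nu_\pm'(x)=(1+o(1))\,\alpha_\pm L_\pm x^{-\alpha_\pm-1}>0\quad\text{uniformly on }(0,x_n]. \tag{9}$$

We build the prior with sign ± in three steps.

1. *Deterministic masses.* Let $y_n=\sqrt{x_n}$. Put $\nu^\circ=\nu_{p^*}$ on $[y_n,1)$, and
$$\nu^\circ(x)=\max\{\nu_{p^*}(y_n),\ \lceil Lx^{-\alpha}\rceil-1\}\quad\text{on }[x_n,y_n).$$
This is the counting function of finitely many masses exceeding $x_n$. Their sum tends to $\int_0^1\nu_{p^*}=1$. For large $n$, the largest of them is $p_1^*$, we have $|\nu^\circ-Lx^{-\alpha}|\le B'w_\alpha$ on $[x_n,1)$, and $|\nu^\circ(x_n)-Lx_n^{-\alpha}|\le1$.

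2. *Random masses.* Add the points of a Poisson process on $(0,x_n]$ with intensity $-\nu_\pm'$.

3. *Normalisation.* Replace $p_1^*$ by the number $p_1$ that makes the total mass equal to one. If $p_1\le0$, use $p=p^*$ instead.

By (9), the sum of the random masses has mean $o(1)$ and variance $O(x_n^{2-\alpha})=o(1/n)$. Property (iii) at $u=0$ gives $\int_0^\infty yQ'(y)dy=-\int_0^\infty Q=0$. By (7) and (ii), the two means of this sum therefore differ by $O(n^{-A})$ for every $A$. So there is a single deterministic sequence $\bar p_n\to p_1^*$ such that
$$p_1=\bar p_n+o_{\mathbb P}(n^{-1/2})\quad\text{under both priors.} \tag{10}$$

**Lemma 5.** *Under the prior ±, we have $p\in\mathcal P(\alpha_\pm,L_\pm,B)$ with probability tending to one.*

*Proof.* On $[x_n,1)$, the required inequality follows from (8), the Remark and $B'<B$.

For $x<x_n$, the difference $\nu_p(x)-Z_\pm(x)$ is a sum of three terms.

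The first is the constant $\nu^\circ(x_n)-\nu_\pm(x_n)$. By (7), (8) and (ii) it is $o(x_n^{-\beta})$, and hence $o(w_{\alpha_\pm}(x))$.

The second is a centred standard Poisson process evaluated at time $\nu_\pm(x)-\nu_\pm(x_n)\le2Z_\pm(x)$. By the law of the iterated logarithm, it is at most
$$O_{\mathbb P}(1)\,x^{-\alpha_\pm/2}\sqrt{\log\log(1/x)}$$
in absolute value, simultaneously for all $x<x_n$. In Case I this is $o_{\mathbb P}(1)\,w_{\alpha_\pm}(x)$.

The third is $\mp bh(\tau x)$. On $[n^{-2},x_n]$, property (i), the choice of γ and (8) give
$$b|h(\tau x)|\le(1-2\eta)Bx^{-\beta}\log^\kappa n\le(1-\eta+o(1))Bw_{\alpha_\pm}(x).$$
For $x<n^{-2}$ this term is $O(b)=o(w_{\alpha_\pm}(n^{-2}))$, because $h$ is bounded and $\beta>0$. As $w_{\alpha_\pm}$ is decreasing, the lemma follows. ∎

### 5.3 The priors cannot be distinguished

**Lemma 6.** *The total variation distance between the two marginal laws of the observed partition tends to zero.*

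*Proof.* Give the statistician $\mathrm{Poi}(m)$ draws, which number at least $n$ with probability tending to one. Given its block sizes, the partition is uniformly distributed, whatever $p$ is. It therefore suffices to compare the joint laws of:

* the counts of the deterministic species;
* the numbers $\Phi_k$, $k\ge1$, of random species seen exactly $k$ times.

The squared total variation distance between two products of Poisson laws, with means $(a_k)$ and $(a_k')$, is at most $\sum_k(\sqrt{a_k}-\sqrt{a_k'})^2$. This is the usual Hellinger bound. Apply it conditionally on $p$ and use (10). At total variation cost $o(1)$, we may then replace the count of species 1 by an independent $\mathrm{Poi}(m\bar p_n)$ variable.

The deterministic counts now have the same law under both priors and are independent of $(\Phi_k)$. By the marking theorem, the $\Phi_k$ are independent Poisson variables with means
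$$\Lambda_k^\pm=-\int_0^{x_n}\pi_k(mx)\nu_\pm'(x)\,dx .$$
It remains to show that $\sum_{k\ge1}\big(\sqrt{\Lambda_k^+}-\sqrt{\Lambda_k^-}\big)^2\to0$. Put $k_n=mx_n/2$.

*Large counts.* For an integer $A\ge1$, we have $\mathbb E\,\mathrm{Poi}(z)^A\lesssim_A z+z^A$. By (7), (ii) and Markov's inequality, the terms with $k>k_n$ sum to at most
$$\sum_{k>k_n}|\Lambda_k^+-\Lambda_k^-|\lesssim_A b\,k_n^{-A}\int_0^\infty(y+y^A)|Q'(y)|\,dy .$$
This tends to zero if $A$ is large.

*Small counts.* We have $\inf_{k\ge1}\int_{k/2}^{2k}\pi_k>0$. So (9) gives $\Lambda_k^\pm\gtrsim n^\alpha k^{-2}$ for $1\le k\le k_n$. By (7) and (ii), for every $A$ and uniformly in $k$,
$$\Lambda_k^+-\Lambda_k^-=2bd_k+O(n^{-A}),\qquad d_k=-\int_0^\infty\pi_k(y/S)Q'(y)\,dy .$$
The terms with $k\le k_n$ therefore sum to at most
$$O\Big(b^2n^{-\alpha}\sum_{k\ge1}k^2d_k^2\Big)+o(1). \tag{11}$$

Define
$$\Psi(s)=-\int_0^\infty\big(1-J(sy/S)\big)Q'(y)\,dy .$$
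By (ii), Ψ is twice continuously differentiable, with $|\Psi'|+|\Psi''|\lesssim1$. Integration by parts and (iii) show that $\Psi=0$ on $[0,(1-\eta)S]$.

By (2), $d_k=-\int_0^\infty e^{-s}\ell_k\Psi\,ds$ for $k\ge1$. The Laguerre equation and two integrations by parts give
$$kd_k=\int_0^\infty e^{-s}\ell_k(s)\big(s\Psi''(s)+(1-s)\Psi'(s)\big)\,ds .$$
Bessel's inequality now yields
$$\sum_{k\ge1}k^2d_k^2\lesssim\int_{(1-\eta)S}^\infty(1+s)^2e^{-s}ds\lesssim S^2e^{-(1-\eta)S}.$$
Finally, $b^2n^{-\alpha}\asymp S^{2\beta}e^{S_n}$ and $(1-\eta)(1+2\eta)>1$. Since $S_n\to\infty$, the quantity (11) tends to zero. ∎

### 5.4 Conclusion

**Proof of Theorem 1(b).** The events $\{|\hat\alpha-\alpha_+|<\delta\}$ and $\{|\hat\alpha-\alpha_-|<\delta\}$ are disjoint. By Lemma 6, under one of the priors the error is at least δ with probability at least $1/2-o(1)$. By Lemma 5, the same holds for some $p\in\mathcal P(\alpha_\pm,L_\pm,B)$.

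By Lemma 2 and $\delta\log n\to0$, we have $\varepsilon_n(\alpha_\pm,L_\pm)\sim\varepsilon_n(\alpha,L)$. Also $\delta\ge(1-5\eta-o(1))\varepsilon_n$. Since η is arbitrary, the claim follows. ∎

**Lower bound in Theorem 2.** Put $z_N=\log(L\Gamma(1-\alpha))+\alpha\log N$. By (1) and Lemma 5, under the prior ±,
$$\log K_N=z_N\pm\delta\log(N/\tau)+O_{\mathbb P}(\varepsilon_n). \tag{12}$$
Given $\hat U>0$, put $\hat K=K_n+\hat U$. Then $|\log(\hat K/K_N)|\le|\log(\hat U/U)|$.

Guess the prior from the sign of $\log\hat K-z_N$. By Lemma 6, under one of the priors this guess is wrong with probability at least $1/2-o(1)$. When it is wrong, (12) gives
$$|\log(\hat K/K_N)|\ge\delta\log(N/\tau)-O_{\mathbb P}(\varepsilon_n).$$
Since $\log(N/\tau)\sim\log(N/\tau_n)\to\infty$, we conclude as in Theorem 1(b). ∎

## 6. Case II and the prediction horizon

**Upper bound in Theorem 3.** Here $\tau_n\le n$ for large $n$, so the ratio is taken within the observed range. Let $\bar K_t$ be the average number of species over all subsamples of size $t$, which is the rarefaction curve [8]. It is a U-statistic of order $t$ with mean $\mathbb EK_t$. Hoeffding's variance bound [7] gives
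$$\operatorname{Var}\bar K_t\le(t/n)\operatorname{Var}K_t\lesssim t^{1+\alpha}/n .$$
For $t\asymp\tau_n$ with $t\le n$, it follows that
$$\frac{\bar K_t}{L\Gamma(1-\alpha)t^\alpha}-1=O_{\mathbb P}\Big(t^{-\rho}\log^\kappa t+\sqrt{t^{1-\alpha}/n}\Big)=O_{\mathbb P}(\varepsilon_n).$$

Let $\hat t$ be the power of two in $(\tau_n(\bar\alpha)/4,\ \tau_n(\bar\alpha)/2]$. Since $(\bar\alpha-\alpha)\log n\to0$ in probability, $\hat t$ lies in $[\tau_n/8,\tau_n]$ with probability tending to one. That interval contains at most four powers of two. A union bound shows that
$$\hat\alpha=\log_2(\bar K_{2\hat t}/\bar K_{\hat t})$$
has error $O_{\mathbb P}(\varepsilon_n)$. Moreover, $\hat K_N=\bar K_{\hat t}(N/\hat t)^{\hat\alpha}$ satisfies (6) with $\tau=\hat t$. ∎

**Lower bound in Theorem 3.** Take $p^*\in\mathcal P(\alpha,L,B')$ with $B'<B$. For a small $c>0$, put
$$\tau=\tau_n,\qquad \delta=c\varepsilon_n,\qquad \alpha'=\alpha+\delta,\qquad L'=L\tau^{-\delta}.$$
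Replace each mass $p_j^*<1/\tau$ by $p_j'=\tau^{-1}(\tau p_j^*)^{\alpha/\alpha'}$. Then adjust the largest mass so that the total is one.

*Closeness.* Put $r=(1-\alpha)/4$. The replaced masses satisfy $0\le p_j'/p_j^*-1\lesssim\delta(\tau p_j^*)^{-r}$. Summing over dyadic blocks and using $\nu_{p^*}(x)\lesssim x^{-\alpha}$ gives
$$\sum_{p_j^*<1/\tau}p_j^*(\tau p_j^*)^{-2r}\lesssim\tau^{\alpha-1}.$$
So the largest mass moves by $O(\delta\tau^{\alpha-1})$, and
$$\chi^2(p'\,\|\,p^*)\lesssim\delta^2\tau^{\alpha-1}=c^2/n .$$
For small $c$, the laws of the two samples are within total variation distance $1/2$.

*Membership.* First ignore the adjustment of the largest mass. For $x<1/\tau$ we have $\nu_{p'}(x)=\nu_{p^*}(\tilde x)$, where $\tilde x=\tau^{-1}(\tau x)^{\alpha'/\alpha}\ge x^{\alpha'/\alpha}$. Here
$$L\tilde x^{-\alpha}=L'x^{-\alpha'},\qquad w_\alpha(\tilde x)\le(\alpha'/\alpha)^\kappa w_{\alpha'}(x).$$
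For $x\ge1/\tau$ the counting function is unchanged, and
$$|L'x^{-\alpha'}-Lx^{-\alpha}|\le L\delta x^{-\alpha}\log(\tau x)\lesssim c\,w_\alpha(x)\le c\,w_{\alpha'}(x).$$
The middle step uses $\log n\asymp\log\tau\le(1+\log(\tau x))\log(e/x)$ and the boundedness of $y^{-\rho}(1+\log y)^{1+\kappa}$ on $y\ge1$. By the Remark, $p'\in\mathcal P(\alpha',L',B)$ for small $c$ and large $n$.

Under one of the two laws, any estimator therefore has error at least $\delta/2$ with probability at least $1/4$. Since $\varepsilon_n(\alpha')\sim\varepsilon_n(\alpha)$, the theorem follows. ∎

**Proof of Corollary 4.** For $N\ge2n$, (1) gives $K_N/K_n\ge2^\alpha-o_{\mathbb P}(1)$. So relative consistency for $U$ and for $K_N$ are equivalent. On the stated neighbourhood, $\varepsilon_n$ varies only by a bounded factor, and $\varepsilon_n\log n\to0$.

If $\varepsilon_n\log N\to0$, then (1) and (6) give $\hat K_N/K_N\to1$ in probability, uniformly.

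Otherwise, pass to a subsequence along which $\varepsilon_n\log N$ is bounded away from zero. Use the two priors of Section 5 in Case I, and the two laws above in Case II. By (1), under the two hypotheses $\log K_N$ lies within $o_{\mathbb P}(1)$ of two deterministic values. These values differ by at least $\delta\log N-o(1)$, which is bounded away from zero. A uniformly consistent predictor would thus give a test whose two error probabilities tend to zero. This is impossible, since the total variation distance between the hypotheses is eventually at most $1/2$. ∎
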